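\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Wm}{W_{\mathrm{af}}^{-}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}

\begin{document}

\title[Gromov-Witten invariants for $G/B$ and divided differences]{Gromov-Witten invariants for $G/B$ and\\ affine divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Leung and Li for the ($T$-equivariant) three-point genus zero Gromov-Witten invariants of $G/B$. It needs only the formal properties of the quantum product and the number of lines through a point. Peterson's theorem and the quantum Chevalley formula are not assumed, and both come out of the argument.
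\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected simple complex Lie group of rank $n$, with Borel subgroup $B$ and Weyl group $W$. The Schubert classes $\sigma^u$, $u\in W$, are a basis of the cohomology of the flag variety $G/B$, and Kostant and Kumar \cite{KK} expressed their structure constants through two families $c_{x,y}$ and $d_{x,y}$ of rational functions in the simple roots. In the small quantum cohomology ring one has
$$\sigma^u\star\sigma^v=\sum_{w,\lambda}N_{u,v}^{w,\lambda}q_\lambda\sigma^w,$$
where $\lambda$ runs over the effective classes in the coroot lattice $Q^\vee=H_2(G/B,\mathbb Z)$. The \textit{quantum Schubert structure constants} $N_{u,v}^{w,\lambda}$ are the three-point genus zero Gromov-Witten invariants of $G/B$. Leung and Li \cite{LL} showed that they too can be written in terms of the functions of Kostant and Kumar, now taken for the affine Weyl group. The specializations $c_{x,[y]}$ and $d_{x,[y]}$ in their result are recalled in Definition \ref{defcd}.

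\begin{mainthm}[\cite{LL}]
Put $A=-12n(n+1)\sum_{i=1}^n\varpi_i^\vee$, where the $\varpi_i^\vee$ are the fundamental coweights. Let $u,v,w\in W$ and $0\preccurlyeq\lambda\in Q^\vee$. If $\langle\lambda,2\rho\rangle=\ell(u)+\ell(v)-\ell(w)$, then
$$N_{u,v}^{w,\lambda}=\sum_{\nu_1,\nu_2\in Q^\vee}c_{ut_A,[t_{\nu_1}]}\,c_{vt_A,[t_{\nu_2}]}\,d_{wt_{2A+\lambda},[t_{\nu_1+\nu_2}]}.$$
Otherwise $N_{u,v}^{w,\lambda}=0$.
\end{mainthm}

We reprove this theorem, together with its equivariant version and its reduction to an explicit finite sum, which are also due to Leung and Li (Theorem \ref{main}).

The sum above is a structure constant of the Pontryagin product on the equivariant homology of the based loop group $\Omega K$ of a maximal compact subgroup $K\subset G$. The difficulty therefore lies in Peterson's theorem \cite{Pet}, which identifies this product with the quantum product. Lam and Shimozono \cite{LS} proved it by constructing elements of the Peterson subalgebra of the affine nil-Hecke ring with their affine Bruhat operators. Leung and Li instead isolated and evaluated the nonzero terms of certain localization sums. Both proofs finish by quoting the equivariant quantum Chevalley formula \cite{FW,Mih} and Mihalcea's criterion \cite{Mih}. Chow \cite{Chow} avoided these by a geometric argument, which uses Seidel elements, virtual localization and moduli of sections of flag bundles. Kato \cite{Kato} proved the analogue in $K$-theory by means of semi-infinite flag manifolds.

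The proof given here has two steps, and each of them is a short piece of algebra.

(i) The affine divided differences, applied to $1$ in a field of rational functions, produce elements $\xi_x$ whose structure constants are, up to sign, the sums in question. For $\mu$ regular and anti-dominant, the element $\varpi_i-\xi_{s_it_\mu}/\xi_{t_\mu}$ is $W$-invariant. Multiplication by it thus commutes with all divided differences, and the Leibniz rule becomes a Chevalley formula (Proposition \ref{chev}).

(ii) A commuting family of deformations of the equivariant divisor operators which obeys the divisor axiom is determined by its values on two classes (Proposition \ref{rigid}). The reason is that at most two elements of $W$ fix a given hyperplane pointwise. So we only have to compare products of two divisors.

No moduli space has to be analyzed beyond that of lines, and neither the geometry of $\Omega K$ nor the Peterson subalgebra plays a role. The results quoted without proof are standard facts on root systems and Coxeter groups, the independence of $c_{x,y}$ and $d_{x,y}$ of reduced words, and the properties (H), (Q1) and (Q2) in section \ref{secrigid}.

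Several of the ingredients have earlier sources. The divided difference calculus of section \ref{secdiv} is that of Kostant and Kumar \cite{KK}, in the level zero form due to Peterson. Proposition \ref{fact} is due to Peterson and to Lam and Shimozono. Its proof by $W$-invariance, the use of ratios like $\xi_{s_it_\mu}/\xi_{t_\mu}$, and the view of divisors as endomorphisms of a nil-Hecke module all appear, for $K$-theory, in Kato's paper \cite{Kato}; see also \cite{IKN}, and see \cite{MNS} for divided differences on quantum cohomology. The Leibniz rule and the link between affine Bruhat covers and quantum Chevalley terms are basic to \cite{LS}. The closest precedent for step (ii) is a theorem of Mare \cite{Mare}, who characterized the non-equivariant quantum product by flatness and one quadratic relation, and deduced the quantum Chevalley formula. His proof goes through the $\mathcal D$-module of the quantum Toda lattice. Ours is an equivariant reduction to rank one, in the spirit of \cite{BMO}. That the divisors determine the whole equivariant product is known from \cite{Mih,BCMP}. What we add are the short proofs of Propositions \ref{chev} and \ref{rigid}, and the observation that together they give the theorem.

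The plan is as follows. Section 2 fixes notation. Sections 3 and 4 carry out steps (i) and (ii), and the latter ends with the proof of the Main Theorem. Section 5 contains two examples. Two routine lemmas are proved in the appendix.

\section{Notations}

\subsection{Notations} The following symbols keep their meaning throughout.

\begin{itemize}
\item[$T$:] a maximal torus of $B$.
\item[$I$:] $I=\{1,\dots,n\}$.
\item[$R,R^+$:] the roots and the positive roots; $\theta$ is the highest root.
\item[$\alpha_i,\varpi_i$:] the simple roots and the fundamental weights; $\rho=\sum_{i\in I}\varpi_i$.
\item[$Q^\vee$:] the coroot lattice; $\lambda\succcurlyeq\mu$ means $\lambda-\mu\in\sum_{i\in I}\mathbb Z_{\geq0}\alpha_i^\vee$.
\item[$\tilde Q^\vee$:] the set of anti-dominant $\mu\in Q^\vee$, those with $\langle\mu,\alpha_i\rangle\leq0$ for all $i\in I$; such a $\mu$ is regular if all these inequalities are strict.
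\item[$P$:] the weight lattice.
\item[$S,\F$:] $S=H_T^*(\mathrm{pt})=\mathbb Q[\alpha_1,\dots,\alpha_n]$, and $\F$ is its fraction field.
\item[$\Waf$:] the affine Weyl group $W\ltimes Q^\vee$, with elements $wt_\mu$, length function $\ell$ and Bruhat order $\preccurlyeq$.
\item[$\Wm$:] the set of shortest representatives of the cosets in $\Waf/W$.
\item[$\delta,\alpha_0$:] the null root, and the affine simple root $\alpha_0=\delta-\theta$.
\item[$s_\beta,s_i$:] the reflection in a real root $\beta$; $s_i=s_{\alpha_i}$ for $0\leq i\leq n$.
\item[$q_\lambda$:] $q_\lambda=q_1^{a_1}\cdots q_n^{a_n}$ for $\lambda=\sum a_i\alpha_i^\vee$; $\q=(q_1,\dots,q_n)$.
\end{itemize}

\subsection{Some facts on the affine Weyl group}
The real roots are the $\gamma+k\delta$ with $\gamma\in R$ and $k\in\mathbb Z$. Such a root is positive if $k>0$, or if $k=0$ and $\gamma\in R^+$. We have
$$wt_\mu w^{-1}=t_{w\mu},\qquad wt_\mu(\gamma+k\delta)=w\gamma+(k-\langle\mu,\gamma\rangle)\delta,\qquad s_{\gamma+k\delta}=s_\gamma t_{k\gamma^\vee}.$$
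A bar over a function of the affine roots denotes the substitution $\delta=0$, that is, $\alpha_0=-\theta$. For $x=wt_\mu$ we also write $\bar x=w$, so that $\overline{x(\beta)}=\bar x(\bar\beta)$.

Let $\Inv(x)$ be the set of positive real roots $\beta$ with $x(\beta)$ negative. We use the following facts on Coxeter groups (see e.g. \cite{Hum}). If $x=s_{i_1}\cdots s_{i_r}$ is reduced, then $\Inv(x)$ consists of the $r$ distinct roots $\beta_k=s_{i_r}\cdots s_{i_{k+1}}(\alpha_{i_k})$, and omitting the $k$-th letter gives a word for $xs_{\beta_k}$. The Bruhat order is generated by the relations $xs_\beta\preccurlyeq x$ with $\beta\in\Inv(x)$, and is also described by subwords. One has $\ell(xy)=\ell(x)+\ell(y)$ if and only if $\Inv(x)\cap\Inv(y^{-1})=\emptyset$. Finally, $x\in\Wm$ if and only if $x(\alpha_i)$ is positive for all $i\in I$.

Let $x=wt_\mu$ and $\beta=k\delta-\gamma$ with $\gamma\in R$. The formulas above give
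\begin{equation}\label{refl}
x(\beta)=-w\gamma-m\delta,\qquad xs_\beta=ws_\gamma t_{\mu+m\gamma^\vee},\qquad\text{where } m=-k-\langle\mu,\gamma\rangle.
\end{equation}
If $\beta\in\Inv(x)$, then $k\geq0$ and $m\geq0$, so that
\begin{equation}\label{range}
0\leq m\leq-\langle\mu,\gamma\rangle.
\end{equation}
The next lemma is well known. It is deduced from \eqref{refl} in section \ref{applen}.

\begin{lemma}\label{len}
{\upshape(a)} $wt_\mu\in\Wm$ if and only if $\mu\in\tilde Q^\vee$ and $w\alpha_i\in R^+$ for each $i\in I$ with $\langle\mu,\alpha_i\rangle=0$. In this case $\ell(wt_\mu)=-\langle\mu,2\rho\rangle-\ell(w)$.

{\upshape(b)} Suppose $w't_{\nu}\preccurlyeq wt_\mu$, and let $\mu^-$ be the anti-dominant element of the orbit $W\mu$. Then $v\nu\succcurlyeq\mu^-$ for all $v\in W$.
\end{lemma}

\section{Pontryagin product via divided differences}

In this section we construct a commutative algebra whose structure constants are the sums in the Main Theorem. The main result is its Chevalley formula, Proposition \ref{chev}.

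\subsection{Definitions of $c_{x,[y]}$, $d_{x,[y]}$ and $\xi_x$}\label{secdiv}

\begin{defn}\label{defcd}
Let $x,y\in\Waf$ and let $x=s_{i_1}\cdots s_{i_r}$ be reduced. Put
$$c_{x,y}=(-1)^r\sum_{\varepsilon}\prod_{k=1}^r\big(s_{i_1}^{\varepsilon_1}\cdots s_{i_k}^{\varepsilon_k}(\alpha_{i_k})\big)^{-1},\qquad d_{y,x}=\sum_J\prod_{k\in J}s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}).$$
Here $\varepsilon\in\{0,1\}^r$ is subject to $s_{i_1}^{\varepsilon_1}\cdots s_{i_r}^{\varepsilon_r}=y$, and $J\subset\{1,\dots,r\}$ is subject to $(i_k)_{k\in J}$ being a reduced word for $y$. Neither function depends on the reduced word for $x$ (\cite{KK}, \cite[chapter 11]{Kum}). Define elements of $\F$ by
$$c_{x,[y]}=\sum_{g\in yW}\bar c_{x,g},\qquad d_{y,[x]}=\bar d_{y,x},\qquad b_{x,y}^{\,z}=\sum_{\nu_1,\nu_2\in Q^\vee}c_{x,[t_{\nu_1}]}c_{y,[t_{\nu_2}]}d_{z,[t_{\nu_1+\nu_2}]}.$$
Both $c_{x,y}$ and $d_{y,x}$ vanish unless $y\preccurlyeq x$, so the last sum is finite.
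\end{defn}

Let $\E$ be the fraction field of the Laurent polynomial ring $\bigoplus_{\nu\in Q^\vee}\F e^\nu$. The group $W$ acts on $\E$ by field automorphisms, with $w\cdot(fe^\nu)=w(f)e^{w\nu}$. Letting $t_\nu$ act as multiplication by $e^\nu$, we get an action of $\Waf$ on $\E$ by additive maps. It satisfies $g\cdot(fa)=\bar g(f)\,(g\cdot a)$ for $f\in\F$ and $a\in\E$, and $g\cdot1=e^\nu$ for $g\in t_\nu W$. The divided differences are the operators
$$D_i=\bar\alpha_i^{-1}(1-s_i)=(1+s_i)\,\bar\alpha_i^{-1},\qquad 0\leq i\leq n.$$
Comparing the two expressions shows that $D_i^2=0$. For a reduced word $x=s_{i_1}\cdots s_{i_r}$, expanding the second expression gives
$$D_x:=D_{i_1}\cdots D_{i_r}=(-1)^{\ell(x)}\sum\nolimits_{g}\bar c_{x,g}\,g.$$
So $D_x$ depends only on $x$. Together with $D_i^2=0$, this shows that the product of the $D_i$ along a non-reduced word is zero. Hence $D_xD_y$ equals $D_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and is zero otherwise. Put
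\begin{equation}\label{xi}
\xi_x:=D_x(1)=(-1)^{\ell(x)}\sum_{\nu\in Q^\vee}c_{x,[t_\nu]}e^\nu.
\end{equation}
As $D_i(1)=0$ for $i\in I$, we have $\xi_x=0$ unless $x\in\Wm$.

\begin{prop}\label{str}
The $\xi_x$ with $x\in\Wm$ are linearly independent over $\F$, and
$$\xi_x\xi_y=\sum_{z\in\Wm}(-1)^{\ell(x)+\ell(y)+\ell(z)}\,b_{x,y}^{\,z}\,\xi_z.$$
Moreover, for $z\in\Wm$ the polynomial $d_{z,[g]}$ depends only on the coset $gW$.
\end{prop}

\begin{proof}
The monomials $x\cdot1$ with $x\in\Wm$ are distinct. For such an $x$, the element $\xi_x$ is a nonzero multiple of $x\cdot1$ plus a combination of the $y\cdot1$ with $y\in\Wm$ and $\ell(y)<\ell(x)$. This proves the independence.

If $g=g's_i$, then $g=g'(1-\bar\alpha_iD_i)=g'-\overline{g'(\alpha_i)}\,g'D_i$ as operators. Iterating this along a reduced word for $g$, we get $g=\sum_{z}(-1)^{\ell(z)}d_{z,[g]}D_z$. Therefore
\begin{equation}\label{inverse}
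g\cdot1=\sum_{z\in\Wm}(-1)^{\ell(z)}d_{z,[g]}\,\xi_z.
\end{equation}
The left side depends only on $gW$, which gives the last assertion. For the product formula, multiply two copies of \eqref{xi} and apply \eqref{inverse} to $g=t_{\nu_1+\nu_2}$.
\end{proof}

\begin{remark}\label{pontr}
By Arabia's localization formula \cite{Ara}, sending the Schubert class $\mathfrak S_x$ to $(-1)^{\ell(x)}\xi_x$ embeds the Pontryagin ring $H_*^T(\Omega K)$ in $\E$ (see \cite[section 3]{LL}). The proof of Theorem \ref{main} does not use this.
\end{remark}

\subsection{Chevalley formula for the elements $\xi_x$}

We compute $D_x(a)$ for two kinds of $a\in\E$. First, $a$ is $W$-invariant exactly when $D_i(a)=0$ for all $i\in I$. Multiplication by such an $a$ commutes with $\Waf$ and with $\F$, hence with each $D_x$. In particular,
\begin{equation}\label{invariant}
D_x(a)=a\,\xi_x\qquad\text{if $a$ is $W$-invariant.}
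\end{equation}
Second, for $\chi\in P$ we have the operator identity $D_i\,\chi=\bar s_i(\chi)D_i+\langle\bar\alpha_i^\vee,\chi\rangle$. Moving $\chi$ to the left through a reduced word for $x$ gives the Leibniz rule
\begin{equation}\label{leibniz}
D_x(\chi)=\bar x(\chi)\,\xi_x+\sum_{\substack{\beta\in\Inv(x)\\ \ell(xs_\beta)=\ell(x)-1}}\langle\bar\beta^\vee,\chi\rangle\,\xi_{xs_\beta}.
\end{equation}

\begin{prop}\label{fact}
There are a group homomorphism $\lambda\mapsto p_\lambda$ from $Q^\vee$ to the $W$-invariant elements of $\E^\times$, and elements $\tau_w\in\E$ for $w\in W$ with $\tau_1=1$, such that
$$\xi_{wt_\mu}=p_\mu\tau_w\qquad\text{for all } wt_\mu\in\Wm.$$
The products $p_\lambda\tau_w$, for $\lambda\in Q^\vee$ and $w\in W$, are linearly independent over $\F$.
\end{prop}

\begin{proof}
Let $\mu\in\tilde Q^\vee$ and $i\in I$. By Lemma \ref{len}(a), $s_it_\mu$ either lies outside $\Wm$ or is shorter than $t_\mu$. In both cases $D_i(\xi_{t_\mu})=0$, so $p_\mu:=\xi_{t_\mu}\neq0$ is $W$-invariant. For $x\in\Wm$ the same lemma gives $xt_\mu\in\Wm$ and $\ell(xt_\mu)=\ell(x)+\ell(t_\mu)$. Hence by \eqref{invariant},
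$$p_\mu\xi_x=D_x(\xi_{t_\mu})=\xi_{xt_\mu}.$$
Thus $\mu\mapsto p_\mu$ is multiplicative on $\tilde Q^\vee$, and it extends to the group $Q^\vee=\tilde Q^\vee-\tilde Q^\vee$. If $wt_\mu$ and $wt_\nu$ both lie in $\Wm$, then $p_\nu\xi_{wt_\mu}=\xi_{wt_{\mu+\nu}}=p_\mu\xi_{wt_\nu}$. So $\tau_w:=\xi_{wt_\mu}/p_\mu$ is well defined. Finally, multiplication by $p_\mu$, with $\mu$ sufficiently anti-dominant, turns any finite family of products $p_\lambda\tau_w$ into a family of elements $\xi_x$ with distinct $x\in\Wm$.
\end{proof}

For $u\in W$ consider the finite set
$$C(u)=\{(\gamma,m)\in R^+\times\mathbb Z_{\geq0}\mid \ell(us_\gamma)+m\langle\gamma^\vee,2\rho\rangle=\ell(u)+1\}.$$

\begin{prop}\label{chev}
For $i\in I$ and $u\in W$ we have
$$(\varpi_i-\tau_{s_i})\,\tau_u=u(\varpi_i)\,\tau_u-\sum_{(\gamma,m)\in C(u)}\langle\gamma^\vee,\varpi_i\rangle\,p_{m\gamma^\vee}\tau_{us_\gamma}.$$
\end{prop}

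\begin{proof}
Choose $\mu\in Q^\vee$ such that $\langle\mu,\alpha_j\rangle\leq-2$ for all $j\in I$, and such that $\mu+m\gamma^\vee$ is regular anti-dominant for all $(\gamma,m)\in C(u)$. Put $x=ut_\mu$ and $y=s_it_\mu$.

For $j\in I$, Lemma \ref{len}(a) shows that $s_jy$ is longer than $y$ exactly when $j=i$. So $D_j(\xi_y)=\delta_{ij}p_\mu$, that is, $D_j(\tau_{s_i})=\delta_{ij}=D_j(\varpi_i)$. Hence $\varpi_i-\tau_{s_i}$ is $W$-invariant, and \eqref{invariant} gives
$$(\varpi_i-\tau_{s_i})\,\xi_x=D_x(\varpi_i)-p_{-\mu}D_xD_y(1).$$
The images of the positive root $\delta-\alpha_i$ under $x$ and under $y^{-1}$ both have $\delta$-coefficient $1+\langle\mu,\alpha_i\rangle<0$. Thus $\ell(xy)<\ell(x)+\ell(y)$ and $D_xD_y=0$. We are left with
$$(\varpi_i-\tau_{s_i})\,p_\mu\tau_u=D_x(\varpi_i).$$

Now expand the right side by \eqref{leibniz}. Write $\beta\in\Inv(x)$ as $k\delta-\gamma$, so that $xs_\beta=us_\gamma t_{\mu+m\gamma^\vee}$ as in \eqref{refl}. By \eqref{range}, $m\geq0$ and $\gamma\in R^+$. The root $\beta$ contributes only if $xs_\beta$ lies in $\Wm$ and has length $\ell(x)-1$. By Lemma \ref{len}(a), this forces $(\gamma,m)\in C(u)$. Conversely, let $(\gamma,m)\in C(u)$. Then $k=m-\langle\mu+m\gamma^\vee,\gamma\rangle$ is positive, and for the positive root $\beta=k\delta-\gamma$ the element $xs_\beta=us_\gamma t_{\mu+m\gamma^\vee}$ lies in $\Wm$ and has length $\ell(x)-1$. In particular $\beta\in\Inv(x)$. Since $\bar\beta=-\gamma$, the corresponding term is $-\langle\gamma^\vee,\varpi_i\rangle p_{\mu+m\gamma^\vee}\tau_{us_\gamma}$. Dividing by $p_\mu$ finishes the proof.
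\end{proof}

\section{The formula for (equivariant) quantum Schubert structure constants}

From now on $\star$ denotes the $T$-equivariant quantum product, and we write
$$\sigma^u\star\sigma^v=\sum_{w\in W,\ \lambda\succcurlyeq0}\tilde N_{u,v}^{w,\lambda}q_\lambda\sigma^w,\qquad \tilde N_{u,v}^{w,\lambda}\in S.$$
This section proves the following statement, which contains the Main Theorem.

\begin{thm}\label{main}
Let $u,v,w\in W$ and $0\preccurlyeq\lambda\in Q^\vee$.
\begin{enumerate}
\item Suppose that $x=ut_\eta$ and $y=vt_\kappa$ lie in $\Wm$, and put $z=wt_{\eta+\kappa+\lambda}$. Then $\tilde N_{u,v}^{w,\lambda}=(-1)^{\ell(u)+\ell(v)-\ell(w)}b_{x,y}^{\,z}$ if $z\in\Wm$, and $\tilde N_{u,v}^{w,\lambda}=0$ otherwise.
\item If $\langle\lambda,2\rho\rangle\neq\ell(u)+\ell(v)-\ell(w)$, then $N_{u,v}^{w,\lambda}=0$.
\item Suppose $\langle\lambda,2\rho\rangle=\ell(u)+\ell(v)-\ell(w)$. With $A$ as in the Main Theorem, put $x=ut_A$, $y=vt_A$ and $z=wt_{2A+\lambda}$. Then $b_{x,y}^{\,z}$ is a constant, and
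$$N_{u,v}^{w,\lambda}=b_{x,y}^{\,z}=\sum_{(\lambda_1,\lambda_2,v_1)\in\Gamma\times W}c_{x,[v_1t_{\lambda_1}]}\,c_{y,[v_1t_{\lambda_2}]}\,d_{z,[v_1t_{\lambda_1+\lambda_2}]},$$
where $\Gamma=\{(\lambda_1,\lambda_2)\in\tilde Q^\vee\times\tilde Q^\vee\mid \lambda_1,\lambda_2\succcurlyeq A,\ \lambda_1+\lambda_2\preccurlyeq2A+\lambda\}$.
\end{enumerate}
\end{thm}

\subsection{Uniqueness of quantum multiplication by divisors}\label{secrigid}

Put $H=H_T^*(G/B)\otimes_S\F$, and for $\chi\in P$ put $L_\chi=\chi-\sum_{i\in I}\langle\alpha_i^\vee,\chi\rangle\sigma^{s_i}\in H$. From ordinary equivariant cohomology we take the localization theorem and the Chevalley formula (\cite{KK}, \cite[chapter 11]{Kum}), with the same sign convention as in \cite{LL}.

\begin{itemize}
\item[(H)] Restriction to the fixed points identifies $H$ with the algebra of all functions $W\to\F$, and $L_\chi$ with the function $u\mapsto u(\chi)$. Moreover,
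$$L_\chi\,\sigma^u=u(\chi)\,\sigma^u-\sum_{\gamma\in R^+,\ \ell(us_\gamma)=\ell(u)+1}\langle\gamma^\vee,\chi\rangle\,\sigma^{us_\gamma}.$$
\end{itemize}
From Gromov-Witten theory we take two formal properties (see \cite{FP,Giv,Kim}).
\begin{itemize}
\item[(Q1)] The product $\star$ is $S[\q]$-bilinear, commutative and associative, has unit $1$, and reduces to the cup product at $\q=0$. The polynomial $\tilde N_{u,v}^{w,\lambda}$ is homogeneous of degree $\ell(u)+\ell(v)-\ell(w)-\langle\lambda,2\rho\rangle$, and its constant term is $N_{u,v}^{w,\lambda}$.
\item[(Q2)] (Divisor axiom.) Inserting a class $\zeta\in H_T^2(G/B)$ into a Gromov-Witten invariant of degree $\lambda\neq0$ multiplies it by $\int_\lambda\zeta$. In particular, for $a\in H$ and $\lambda\neq0$, the coefficient of $q_\lambda$ in $L_\chi\star a$ vanishes when $\langle\lambda,\chi\rangle=0$.
\end{itemize}
The only count of curves that we need is the following well-known one, which is proved in section \ref{applines}.

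\begin{lemma}\label{lines}
For $i,j\in I$ we have $\sigma^{s_i}\star\sigma^{s_j}=\sigma^{s_i}\sigma^{s_j}+\delta_{ij}q_j$.
\end{lemma}

Consider a family of $\F[\q]$-linear operators $M_\chi=\sum_{\lambda\succcurlyeq0}q_\lambda M_{\chi,\lambda}$ on $H[\q]$, indexed by $\chi\in P$, where $M_{\chi,\lambda}\in\operatorname{End}_\F(H)$. We call it \textit{admissible} if
\begin{itemize}
\item[(a)] the $M_\chi$ commute with one another;
\item[(b)] $M_{\chi,0}$ is the cup product with $L_\chi$;
\item[(c)] $M_{\chi,\lambda}=0$ whenever $\lambda\neq0$ and $\langle\lambda,\chi\rangle=0$.
\end{itemize}
By (Q1) and (Q2), the operators $L_\chi\star$ form an admissible family.

\begin{prop}\label{rigid}
Let $(M_\chi)$ and $(M'_\chi)$ be admissible families such that $M_\chi(1)=M'_\chi(1)$ and $M_\chi(L_\rho)=M'_\chi(L_\rho)$ for all $\chi$. Then $M_\chi=M'_\chi$ for all $\chi$.
\end{prop}

\begin{proof}
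Put $Z_\chi=M_\chi-M'_\chi$. We show by induction on $\langle\lambda,\rho\rangle$ that $Z_{\chi,\lambda}=0$ for all $\chi$. For $\lambda=0$ this is (b), so let $\lambda\neq0$. By (a),
$$0=[M_\chi,M_\psi]-[M'_\chi,M'_\psi]=[Z_\chi,M_\psi]+[M'_\chi,Z_\psi].$$
By (b) and the induction hypothesis, the coefficient of $q_\lambda$ in this identity reads
$$[Z_{\chi,\lambda},L_\psi]+[L_\chi,Z_{\psi,\lambda}]=0.$$
If $\langle\lambda,\psi\rangle=0$, the second commutator vanishes by (c). So $Z_{\chi,\lambda}$ is linear over the unital $\F$-subalgebra $H'\subset H$ generated by the $L_\psi$ with $\langle\lambda,\psi\rangle=0$. Since $Z_{\chi,\lambda}$ kills $1$ and $L_\rho$, it remains to see that $H=H'+H'L_\rho$.

Partition $W$ into the common level sets of these functions $L_\psi$. By interpolation, $H'$ contains the characteristic function of each level set. If $u$ and $v$ lie in the same level set, then the orthogonal transformation $u^{-1}v$ fixes the hyperplane $\lambda^\perp$ pointwise. It is then the identity or the reflection in $\lambda^\perp$, so a level set has at most two elements. As $L_\rho$ takes distinct values at distinct elements of $W$, the restrictions of $1$ and $L_\rho$ span the functions on each level set. Hence $H=H'+H'L_\rho$.
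\end{proof}

\subsection{Comparison of the two products}

In view of Remark \ref{pontr}, the next statement is a form of Peterson's theorem.

\begin{thm}\label{pet}
The $\F$-linear map $\Phi:H[\q]\to\E$ with $\Phi(q_\lambda\sigma^w)=p_\lambda\tau_w$ is injective, and $\Phi(a\star b)=\Phi(a)\Phi(b)$ for all $a,b\in H[\q]$.
\end{thm}

\begin{proof}
By Proposition \ref{fact}, $\Phi$ is injective and $\Phi(fa)=\Phi(f)\Phi(a)$ for $f\in\F[\q]$. Define $\F[\q]$-linear operators on $H[\q]$ by
\begin{equation}\label{qchev}
M_\chi(\sigma^u)=u(\chi)\,\sigma^u-\sum_{(\gamma,m)\in C(u)}\langle\gamma^\vee,\chi\rangle\,q_{m\gamma^\vee}\sigma^{us_\gamma}.
\end{equation}
Proposition \ref{chev} and linearity in $\chi$ give $\Phi(M_\chi a)=\Phi(L_\chi)\Phi(a)$. So the $M_\chi$ commute, and $M_\chi(1)=L_\chi$. The terms of \eqref{qchev} that are free of $\q$ add up to $L_\chi\sigma^u$ by (H), and condition (c) is visible from the factor $\langle\gamma^\vee,\chi\rangle$. Thus $(M_\chi)$ is admissible.

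For $j\in I$, a pair $(\gamma,m)\in C(s_j)$ satisfies $\ell(s_js_\gamma)+m\langle\gamma^\vee,2\rho\rangle=2$. The only such pair with $m\geq1$ is $(\alpha_j,1)$. Therefore by Lemma \ref{lines},
$$M_\chi(\sigma^{s_j})=L_\chi\sigma^{s_j}-\langle\alpha_j^\vee,\chi\rangle q_j=L_\chi\star\sigma^{s_j}.$$
So $M_\chi$ and $L_\chi\star$ agree on $1$ and on $L_\rho$, and they are equal by Proposition \ref{rigid}. In particular, $\Phi(L_\rho\star b)=\Phi(L_\rho)\Phi(b)$ for all $b$. It follows that $\Phi(a\star b)=\Phi(a)\Phi(b)$ whenever $a$ is a $\star$-polynomial in $L_\rho$ with coefficients in $\F[\q]$.

Let $\Delta\in\F[\q]$ be the determinant of the powers $L_\rho^{\star k}$, $0\leq k<|W|$, with respect to the Schubert basis. At $\q=0$ these powers form a basis of $H$, because the values of $L_\rho$ are distinct. So $\Delta\neq0$. By Cramer's rule, $\Delta a$ is a $\star$-polynomial in $L_\rho$ for every $a\in H[\q]$. Hence $\Phi(\Delta)\Phi(a\star b)=\Phi(\Delta)\Phi(a)\Phi(b)$, and we cancel $\Phi(\Delta)\neq0$.
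\end{proof}

\begin{remark}
The identity $L_\chi\star=M_\chi$ just proved is the equivariant quantum Chevalley formula of \cite{Pet,FW,Mih}. To bring it to its usual shape, note that the inequality $\ell(s_\gamma)\leq\langle\gamma^\vee,2\rho\rangle-1$ of \cite[Lemma 4.3]{BFP} forces $m\leq1$ in $C(u)$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

(1) By Proposition \ref{fact} and Theorem \ref{pet},
$$\xi_x\xi_y=p_{\eta+\kappa}\tau_u\tau_v=\sum_{w',\lambda'}\tilde N_{u,v}^{w',\lambda'}\,p_{\eta+\kappa+\lambda'}\tau_{w'}.$$
Proposition \ref{str} gives a second expansion of $\xi_x\xi_y$ in the linearly independent elements $p_\mu\tau_{w'}$. It involves only those with $w't_\mu\in\Wm$. Compare the coefficients of $p_{\eta+\kappa+\lambda}\tau_w$. The sign is as stated because, by Lemma \ref{len}(a), $\ell(w't_\mu)\equiv\ell(w')\pmod 2$ for $w't_\mu\in\Wm$.

(2) This is the homogeneity in (Q1).

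(3) Since $2\sum_i\varpi_i^\vee$ is the sum of the positive coroots, $A$ lies in $Q^\vee$. Every irreducible root system has $|R|\leq4n^2$. So for $0\preccurlyeq\nu\preccurlyeq\lambda$ and $i\in I$,
$$\langle\nu,\alpha_i\rangle\leq2\langle\nu,\varpi_i\rangle\leq\langle\lambda,2\rho\rangle\leq\ell(u)+\ell(v)\leq|R|<12n(n+1).$$
In other words,
\begin{equation}\label{deep}
\text{every $\mu$ with $A\preccurlyeq\mu\preccurlyeq A+\lambda$ is regular anti-dominant.}
\end{equation}
Hence $A$ and $2A+\lambda$ are regular anti-dominant, and $x,y,z\in\Wm$. The number $\ell(u)+\ell(v)-\ell(w)=\langle\lambda,2\rho\rangle$ is even, so (1) gives $b_{x,y}^{\,z}=\tilde N_{u,v}^{w,\lambda}$. By (Q1) this is the constant $N_{u,v}^{w,\lambda}$, and the Main Theorem is proved.

It remains to restrict the summation. By \eqref{deep}, $\lambda_1$ is regular for $(\lambda_1,\lambda_2)\in\Gamma$, so the map
$$\Gamma\times W\to Q^\vee\times Q^\vee,\qquad(\lambda_1,\lambda_2,v_1)\mapsto(v_1\lambda_1,v_1\lambda_2),$$
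is injective. It matches the summands of the two sums, by the equality $v_1t_\mu W=t_{v_1\mu}W$ and the last assertion of Proposition \ref{str}. Now let $(\nu_1,\nu_2)$ index a nonzero term of $b_{x,y}^{\,z}$. Then $t_{\nu_1}W$ contains an element $\preccurlyeq ut_A$, the coset $t_{\nu_2}W$ contains an element $\preccurlyeq vt_A$, and $wt_{2A+\lambda}\preccurlyeq t_{\nu_1+\nu_2}$. Choose $v_1\in W$ with $v_1^{-1}(\nu_1+\nu_2)$ anti-dominant, and put $\lambda_j=v_1^{-1}\nu_j$. Lemma \ref{len}(b) turns the three relations into
$$\lambda_1\succcurlyeq A,\qquad\lambda_2\succcurlyeq A,\qquad2A+\lambda\succcurlyeq\lambda_1+\lambda_2.$$
Thus $A\preccurlyeq\lambda_j\preccurlyeq A+\lambda$, and both $\lambda_j$ are anti-dominant by \eqref{deep}. So $(\lambda_1,\lambda_2)\in\Gamma$, and $(\nu_1,\nu_2)$ lies in the image of the map. \qed

\section{Examples}

The first example displays the map $\Phi$ and checks the signs. The second applies Theorem \ref{main}(1).

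\subsection{Type $A_1$}
Write $\alpha=\alpha_1$ and $X=e^{\alpha^\vee}$. Here $s_0=s_1t_{-\alpha^\vee}=t_{\alpha^\vee}s_1$ and $s_1s_0=t_{-\alpha^\vee}$. We find
$$\xi_{s_0}=\frac{X-1}{\alpha},\qquad\xi_{s_1s_0}=\frac{(X-1)^2}{\alpha^2X},\qquad p_{\alpha^\vee}=\frac{\alpha^2X}{(X-1)^2},\qquad\tau_{s_1}=\frac{\alpha X}{X-1}.$$
The element $\varpi_1-\tau_{s_1}=-\frac{\alpha}{2}\cdot\frac{X+1}{X-1}$ is indeed fixed by $(\alpha,X)\mapsto(-\alpha,X^{-1})$. The identity $\tau_{s_1}^2=\alpha\tau_{s_1}+p_{\alpha^\vee}$ is the relation $\sigma^{s_1}\star\sigma^{s_1}=\alpha\sigma^{s_1}+q_1$ in $QH_T^*(\mathbb P^1)$.

\subsection{Type $A_2$}
Let $u=v=s_\theta$, so that $\sigma^u$ is the class of a point. Take $\eta=\kappa=-\theta^\vee$. Then $x=y=s_0$ and
$$\xi_{s_0}^2=\theta^{-2}\big(e^{2\theta^\vee}-2e^{\theta^\vee}+1\big).$$
The non-equivariant terms come from the elements of length two in $\Wm$, namely $s_1s_0=s_2s_1t_{-\theta^\vee}$ and $s_2s_0=s_1s_2t_{-\theta^\vee}$. By \eqref{inverse}, only the monomial $e^{2\theta^\vee}=g\cdot1$, with $g=s_0s_1s_2s_1s_0$, contributes to them. The five roots attached to this word in the definition of $d_{z,g}$ specialize to $-\theta,-\alpha_2,-\theta,-\alpha_1,-\theta$. So $d_{s_1s_0,[g]}=(\alpha_2+\alpha_1)\theta=\theta^2$ and $d_{s_2s_0,[g]}=\theta^2$. In $QH^*(G/B)$ we obtain
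$$\sigma^{s_\theta}\star\sigma^{s_\theta}=q_1q_2\,(\sigma^{s_2s_1}+\sigma^{s_1s_2}).$$
The second coefficient agrees with the one computed in the introduction of \cite{LL}.

\section{Appendix}

\subsection{Proof of Lemma \ref{len}}\label{applen}

(a) Put $x=wt_\mu$. The criterion says exactly that $x(\alpha_i)=w\alpha_i-\langle\mu,\alpha_i\rangle\delta$ is positive for all $i\in I$. When it holds, $x(\gamma+k\delta)$ is positive for all $\gamma\in R^+$ and $k\geq0$. The other positive real roots are the $k\delta-\gamma$ with $\gamma\in R^+$ and $k\geq1$. Let $\epsilon_\gamma$ be $0$ if $w\gamma\in R^+$ and $1$ otherwise. By \eqref{refl}, such a root lies in $\Inv(x)$ if and only if $k\leq-\langle\mu,\gamma\rangle-\epsilon_\gamma$. This bound is nonnegative because $x(\gamma)$ is positive. Summing it over $\gamma\in R^+$ gives $\ell(x)=-\langle\mu,2\rho\rangle-\ell(w)$.

(b) By \eqref{refl} and \eqref{range}, passing from $x=wt_\mu$ to $xs_\beta$ with $\beta\in\Inv(x)$ replaces $\mu$ by a point of the segment from $\mu$ to $s_\gamma\mu$. Following a chain of such steps, we see that $W\nu$ lies in the convex hull $\conv(W\mu)$. Each point of $W\mu$ is $\succcurlyeq\mu^-$, hence so is each point of $\conv(W\mu)\cap Q^\vee$. \qed

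\subsection{Proof of Lemma \ref{lines}}\label{applines}

By the homogeneity in (Q1),
$$\sigma^{s_i}\star\sigma^{s_j}=\sigma^{s_i}\sigma^{s_j}+\sum_{k\in I}N_{s_i,s_j}^{1,\alpha_k^\vee}q_k.$$
By (Q2), $N_{s_i,s_j}^{1,\alpha_k^\vee}$ is $\delta_{ik}\delta_{jk}$ times the number of rational curves of class $\alpha_k^\vee$ through a point. Let $P_k\supset B$ be the minimal parabolic subgroup attached to $\alpha_k$. Then $\alpha_k^\vee$ is the class of a fiber of the $\mathbb P^1$-bundle $G/B\to G/P_k$. A curve in this class is contracted by the projection, so it is a fiber. Exactly one fiber passes through each point. \qed

\end{document}
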